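# Algebraic Hearts of Permutation Modules and the Natural Modules of Alternating Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A module of a finite group is algebraic if its tensor powers have only finitely many indecomposable direct summands, up to isomorphism. Craven proved that the natural modules of almost all groups of Lie type are non-algebraic. We solve the corresponding problem for the symmetric and alternating groups in every odd characteristic $p$: the natural simple module of degree-$n$ permutations is algebraic if and only if $p\nmid n$ or $n<p^2$. More generally, we determine the algebraic simple modules $D^\lambda$ with $\lambda_1>n-p$. Along the way we give a condition on fixed points under which the heart of a permutation module of an arbitrary finite group is algebraic. As a consequence we determine, for $p\geq5$, which doubly transitive simple groups with abelian Sylow $p$-subgroups have an algebraic heart.

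## 1 Introduction

Tensor products of modular representations can rarely be decomposed explicitly. Let $G$ be a finite group, and let $F$ be an algebraically closed field of characteristic $p$. Following Alperin [1], one calls an $FG$-module *algebraic* if it satisfies a non-zero integer polynomial in the Green ring. Examples are the $p$-permutation modules, the simple modules of $p$-soluble groups, and, by results of Alperin and Kovács, the simple modules of $\mathrm{SL}_2(p^a)$. We refer to [8] for an account.

In [8] Craven studied the problem of deciding which simple modules of finite simple groups are algebraic. He proved that the natural module of a group of Lie type is almost never algebraic. For the symmetric group $\mathfrak S_n$ and the alternating group $\mathfrak A_n$ he showed that the simple modules in blocks with defect group $C_p\times C_p$ are algebraic if $p\leq5$, and he left the case $p\geq7$ open.

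Suppose from now on that $p$ is odd. If $p\nmid n$ then the natural simple module $D^{(n-1,1)}$ is a $p$-permutation module, and hence algebraic. If $n=p^2$ then it is non-algebraic, by Craven's result on the heart of the projective cover of the trivial module [8, §2]. To our knowledge the question has been open for a general multiple $n$ of $p$. Our main result, Theorem 5.1, answers it:

$$D^{(n-1,1)}\text{ is algebraic}\iff p\nmid n\ \text{ or }\ n<p^2.$$

The theorem also decides the question for every simple module $D^\lambda$ with $\lambda_1>n-p$.

The harder implication is the positive one. We deduce it from Theorem 3.6, which concerns the heart $D_X$ of the permutation module on any $G$-set $X$. Under a condition on the fixed points of $p$-subgroups, an explicit Chebyshev polynomial in $D_X$ turns out to be a $p$-permutation module.

The proof has three ingredients. Firstly, the Temperley–Lieb category shows that this polynomial is the class of an actual module. Secondly, we show that on an elementary abelian group, after tensoring with a suitable periodic module, the heart becomes a two-dimensional module, up to a Heller translate. This two-dimensional module varies with the point of the cohomological variety under consideration. Thirdly, the Brauer construction converts the resulting information on varieties into a direct sum decomposition.

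Tilting modules of $\mathrm{SL}_2$ were used in [8, §3] to prove the theorem of Alperin and Kovács. The work closest to our second step is that of Lim and Wang [15] on the rank variety of $\Lambda^{p-1}D^{(n-1,1)}$.

Section 2 fixes notation and recalls known results. In Section 3 we prove the criterion for a heart to be algebraic, and in Section 4 we describe two families of non-algebraic modules. Section 5 treats the symmetric and alternating groups. Section 6 contains the consequences, including the result on doubly transitive groups.

## 2 Preliminaries

**2.1 Notation.** Throughout, $F$ is algebraically closed of odd characteristic $p$. Groups and $G$-sets are finite, and modules are finite-dimensional. We write $[M]$ for the class of an $FG$-module $M$ in the Green ring $a(G)$. The Heller operator is $\Omega$. In the stable module category we write $M[i]=\Omega^{-i}M$, and $\simeq$ denotes isomorphism in that category. The $p$-adic valuation is $\nu_p$.

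**2.2 Algebraic modules.** A module is algebraic if and only if its tensor powers have only finitely many isomorphism classes of indecomposable direct summands. Algebraicity is preserved by direct sums, direct summands, tensor products, restriction and induction. Every $p$-permutation module is algebraic, and so is every module of a group with cyclic Sylow $p$-subgroups. A module is algebraic if its restriction to a subgroup of index prime to $p$ is. See [10, §II.5] and [8, §2].

**2.3 The Brauer construction.** Let $Q\leq G$ be a $p$-subgroup. The *Brauer quotient* of an $FG$-module $M$ is the $F[N_G(Q)/Q]$-module
$$M(Q)=M^Q\Big/\sum_{R<Q}\mathrm{Tr}_R^Q(M^R).$$
We recall the following facts from [6].

(a) A direct summand of a permutation $FQ$-module is a permutation module. If $Q$ permutes a basis $Y$ of $M$ then $Y^Q$ maps to a basis of $M(Q)$.

(b) If $M$ and $N$ restrict to permutation modules of $Q$ then the natural map $M(Q)\otimes N(Q)\to(M\otimes N)(Q)$ is an isomorphism.

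Thus the indecomposable $FG$-modules that restrict to permutation modules of $Q$ span a subring $a_Q(G)$ of $a(G)$, and the Brauer construction gives a ring homomorphism
$$a_Q(G)\longrightarrow a(N_G(Q)/Q).\tag{1}$$
In particular, if $[M]\in a_Q(G)$ and $M$ is algebraic then $M(Q)$ is algebraic. For $[M]\in a_Q(G)$ and $j<p$ we also have $(\Lambda^jM)(Q)\cong\Lambda^j(M(Q))$, since $\Lambda^jM$ is the image of the antisymmetrizing idempotent on $M^{\otimes j}$.

**2.4 Cohomological varieties.** Let $E$ be an elementary abelian $p$-group. We identify its cohomological variety with $V_E=F\otimes_{\mathbb F_p}E$. A class $\varphi\in H^1(E,F)=\mathrm{Hom}(E,F)$ extends to a linear form on $V_E$, again denoted by $\varphi$. If $\varphi$ has values in $\mathbb F_p$ then this form is the function on $V_E$ defined by the Bockstein $\beta(\varphi)\in H^2(E,F)$. In this way the $F$-span of the Bocksteins is the dual space of $V_E$. The variety of an $FE$-module $M$ is a closed cone $V_E(M)\subseteq V_E$.

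We use the following results; see [4, Volume II, Chapter 5].

(a) One has $V_E(M)=\{0\}$ if and only if $M$ is projective. A module of any finite group is projective if its restrictions to all elementary abelian $p$-subgroups are projective.

(b) One has $V_E(M\otimes N)=V_E(M)\cap V_E(N)$.

(c) If $K\leq E$ then $V_K(\mathrm{Res}^E_KM)=V_E(M)\cap V_K$ and $V_E(F[E/K])=V_K$.

(d) For a non-zero linear form $\zeta\in H^2(E,F)$, the kernel $L_\zeta$ of the corresponding map $\Omega^2F\to F$ has as its variety the hyperplane $\zeta=0$. Since $p$ is odd, $\zeta$ annihilates $\mathrm{Ext}^*_{FE}(L_\zeta,L_\zeta)$, by a theorem of Carlson [4, Volume II, §5.9].

**2.5 Hearts.** Let $X$ be a non-empty $G$-set whose size is divisible by $p$. Let $A_X$ be the kernel of the augmentation $FX\to F$, and let $\sigma_X\in A_X$ be the sum of the elements of $X$. The *heart* of $FX$ is $D_X=A_X/F\sigma_X$. We thus have exact sequences
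$$0\to A_X\to FX\to F\to0,\qquad 0\to F\xrightarrow{\ \sigma_X\ }A_X\to D_X\to0.\tag{2}$$
We denote the class of the first by $\eta_X\in H^1(G,A_X)$, and we regard $\sigma_X$ as an element of $H^0(G,A_X)$. The standard bilinear form on $FX$ induces a non-degenerate invariant symmetric form on $D_X$. Moreover, $\dim D_X\equiv-2\pmod p$.

Note that $p$ divides $|X^Q|$ for every $p$-subgroup $Q$ of $G$.

**2.6 Lemma.** *Let $Q\leq G$ be a $p$-subgroup with $X^Q\neq\varnothing$. Then $[D_X]\in a_Q(G)$ and $D_X(Q)\cong D_{X^Q}$.*

*Proof.* Let $\omega\in X^Q$. The map $1\mapsto\omega$ splits the first sequence in (2) over $Q$, and taking the coefficient of $\omega$ splits the second. Hence $D_X$ is a direct summand of $FX$ as an $FQ$-module, and both sequences remain exact under the Brauer construction. Now $(FX)(Q)=F[X^Q]$, and the augmentation and $\sigma_X$ induce the augmentation of $F[X^Q]$ and $\sigma_{X^Q}$. ∎

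## 3 Chebyshev Polynomials and Algebraic Hearts

In this section we prove our criterion for a heart to be algebraic, Theorem 3.6.

**3.1 Notation.** Define $U_m\in\mathbb Z[T]$ by $U_0=1$, $U_1=T$ and $U_{m+1}=TU_m-U_{m-1}$. If $m$ is even then $U_m$ is a polynomial in $T^2$.

Let $W$ be the natural module of the algebraic group $\mathrm{SL}_2(F)$, and let $s\geq1$. The tensor powers of $W$ and the Steinberg module $\mathrm{Sym}^{p^s-1}W$ are tilting modules. Since tilting modules are determined by their characters, we have
$$[\mathrm{Sym}^{p^s-1}W]=U_{p^s-1}([W])\tag{3}$$
in the split Grothendieck ring of tilting modules.

**3.2 Lemma.** *Let $X$ be as in 2.5, and let $s\geq1$. There is an $FG$-module $\mathrm{St}_s(X)$ with*
$$[\mathrm{St}_s(X)]=U_{p^s-1}([D_X]).$$

*Proof.* The Temperley–Lieb category over $F$ with loop value $-2$ is the free $F$-linear monoidal category on an object with a cup and a cap that satisfy the zigzag relations and compose to $-2$. The form on $D_X$ supplies such a cup and cap, since $\dim D_X=-2$ in $F$. We obtain a monoidal functor from this category to the category of $FG$-modules, and it extends to the additive idempotent completion.

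That completion is monoidally equivalent to the category of tilting modules of $\mathrm{SL}_2(F)$, with the generating object corresponding to $W$; see, for instance, [17, §2]. By (3), the image of $\mathrm{Sym}^{p^s-1}W$ has the required class. ∎

The module $\mathrm{St}_s(X)$ is unique up to isomorphism, and its formation commutes with restriction to subgroups. To bound its variety we need a computation for a single orbit.

**3.3 Lemma.** *There is a constant $c\in F^\times$ with the following property. Let $E$ be an elementary abelian $p$-group, let $K<E$, let $O=E/K$, and let $\varphi:E\to\mathbb F_p$ be a non-zero homomorphism vanishing on $K$. Then, in $H^2(E,A_O)$,*
$$\beta(\varphi)\,\sigma_O=\begin{cases}c\,\varphi\,\eta_O&\text{if }|O|=p,\\ 0&\text{if }|O|>p.\end{cases}$$

*Proof.* Suppose that $|O|=p$. All classes involved are inflated along $\varphi$, so we may assume that $E=\mathbb F_p$ and that $\varphi$ is the identity. As $FO$ is free, the connecting map $H^1(E,F)\to H^2(E,A_O)$ is an isomorphism. So $H^2(E,A_O)$ is one-dimensional and is spanned by $\varphi\eta_O$.

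The norm element of $FE$ annihilates $A_O$, so $\sigma_O$ is non-zero in the Tate cohomology group $\hat H^0(E,A_O)$. Multiplication by $\beta(\varphi)$ is the periodicity isomorphism from this group to $H^2(E,A_O)$. Hence $\beta(\varphi)\sigma_O=c\varphi\eta_O$ with $c\neq0$.

Suppose that $|O|>p$. By inflation we may assume that $K=1$. The isomorphism $H^1(E,F)\cong H^2(E,A_O)$ commutes with restriction. Hence an element of $H^2(E,A_O)$ is zero if it restricts to zero on every subgroup $C$ of order $p$.

Let $\tau$ be the sum of a set of representatives of the $C$-orbits on $O$. The number of these orbits is divisible by $p$, so $\tau\in A_O$. We have $\sigma_O=\mathrm{Tr}_1^C(\tau)$. By Frobenius reciprocity, $\sigma_O$ is annihilated by every element of $H^2(C,F)$. ∎

**3.4 Proposition.** *Let $E$ be an elementary abelian $p$-group of order at most $p^s$, and let $X$ be an $E$-set with $\nu_p(|X|)=1$. Then*
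$$V_E(\mathrm{St}_s(X))\subseteq\bigcup_{\omega\in X}V_{E_\omega},$$
*where $E_\omega$ is the stabilizer of $\omega$.*

*Proof.* Fix $a\in V_E$ outside the right-hand side. Then $a\neq0$, and $E$ has no fixed point on $X$. Choose a basis $x,y_1,\dots,y_{r-1}\in H^2(E,F)$ of the linear forms on $V_E$ such that $x(a)=1$ and $y_i(a)=0$ for all $i$. Set
$$Z=L_{y_1}\otimes\cdots\otimes L_{y_{r-1}},$$
with $Z=F$ if $r=1$. Then $V_E(Z)=Fa$. By 2.4(a) and (b), it suffices to show that $\mathrm{St}_s(X)\otimes Z$ is projective.

A class $\xi\in H^i(E,N)$ gives a stable morphism $F\to N[i]$. Tensoring with $Z$ gives a morphism $\xi_Z:Z\to N\otimes Z[i]$. The modules $L_x\otimes Z$ and $FX\otimes Z$ have trivial varieties, so $x_Z$ and $(\eta_X)_Z$ are isomorphisms. By 2.4(d) we have $(y_i)_Z=0$ for all $i$. Therefore
$$\beta(\varphi)_Z=\varphi(a)\,x_Z\qquad\text{for every homomorphism }\varphi:E\to\mathbb F_p.\tag{4}$$

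For each orbit $O=E/K$ on $X$, choose $\varphi_O:E\to\mathbb F_p$ vanishing on $K$ with $\varphi_O(a)\neq0$. This is possible because $a\notin V_K$. Define
$$\psi=\sum_{|O|=p}\varphi_O(a)^{-1}\varphi_O\in H^1(E,F).$$
The value $\psi(a)\in F$ is the number of orbits of size $p$. This number is congruent to $|X|/p$ modulo $p$, so
$$\psi(a)\neq0.\tag{5}$$

The inclusion $A_O\subseteq A_X$ sends $\eta_O$ to $\eta_X$, and $\sigma_X=\sum_O\sigma_O$. Hence (4) and Lemma 3.3 give
$$(x\sigma_X)_Z=\sum_O\varphi_O(a)^{-1}\big(\beta(\varphi_O)\sigma_O\big)_Z=c\,(\psi\eta_X)_Z.$$
In other words,
$$(\sigma_X)_Z[2]\circ x_Z=\pm c\,(\eta_X)_Z[1]\circ\psi_Z.\tag{6}$$

Let $W_\psi$ be the pullback of $W$ along the homomorphism
$$E\to\mathrm{SL}_2(F),\qquad g\mapsto\begin{pmatrix}1&\psi(g)\\0&1\end{pmatrix}.$$
It is the middle term of the extension of $F$ by $F$ with class $\psi$. Since $x_Z$ and $(\eta_X)_Z$ are isomorphisms, taking cones in (6) gives
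$$D_X\otimes Z[2]\simeq W_\psi\otimes Z[1].$$
Also $Z[2]\simeq Z$. It follows that $D_X^{\otimes2m}\otimes Z\simeq W_\psi^{\otimes2m}\otimes Z$ for all $m\geq0$. Now $U_{p^s-1}$ is a polynomial in $T^2$. So (3) and the Krull–Schmidt theorem yield
$$\mathrm{St}_s(X)\otimes Z\simeq\mathrm{Sym}^{p^s-1}W_\psi\otimes Z.\tag{7}$$

It remains to find the variety of the symmetric power. Let $B=\psi(E)\leq(F,+)$, and let $E_0$ be the kernel of $\psi:E\to F$. We may identify $\mathrm{Sym}^{p^s-1}W_\psi$ with the space $F[z]_{<p^s}$ of polynomials of degree less than $p^s$, on which $B$ acts by translation. The polynomial $f=\prod_{b\in B}(z-b)$ is $B$-invariant, and
$$F[z]_{<p^s}=\bigoplus_{0\leq i<p^s/|B|}f^i\cdot F[z]_{<|B|}.$$
Evaluation identifies $F[z]_{<|B|}$ with the space of functions on $B$, which is the regular $FB$-module. Thus $\mathrm{Sym}^{p^s-1}W_\psi$ is a direct sum of copies of $F[E/E_0]$, and its variety is $V_{E_0}$.

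The linear form $\psi$ vanishes on $V_{E_0}$, so $V_{E_0}\cap Fa=\{0\}$ by (5). Hence both sides of (7) are projective. ∎

The next lemma recognizes permutation modules from the varieties of their Brauer quotients. The last step of its proof is the splitting argument behind Broué's correspondence [6].

**3.5 Lemma.** *Let $G$ be a $p$-group, let $X$ be a non-empty $G$-set, and let $M$ be an $FG$-module. Suppose that, for every $Q\leq G$ with $X^Q\neq\varnothing$,*

*(a) $\mathrm{Res}^G_QM$ is a permutation module, and*

*(b) $V_E(M(Q))\subseteq\bigcup_{\omega\in X^Q}V_{E_\omega}$ for every elementary abelian subgroup $E\leq N_G(Q)/Q$.*

*Then $M$ is a permutation module.*

*Proof.* The hypotheses pass to direct summands. By induction on the dimension, it suffices to show that a non-zero $M$ has a direct summand of the form $F[G/Q]$.

Choose $Q$ of largest order subject to $X^Q\neq\varnothing$ and $M(Q)\neq0$. Such subgroups exist, because $M(1)=M$. Set $N=N_G(Q)$.

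We first show that $M(Q)$ is a projective $F[N/Q]$-module. Let $E\leq N/Q$ be elementary abelian, let $\omega\in X^Q$, and write $E_\omega=R/Q$. By (a), the group $R$ permutes a basis $Y$ of $M$. If $Q<R'\leq R$ then $M(R')=0$ by the choice of $Q$, so $Y^{R'}=\varnothing$. Thus $R/Q$ acts freely on the basis $Y^Q$ of $M(Q)$, and $V_E(M(Q))\cap V_{E_\omega}=\{0\}$. As this holds for every $\omega\in X^Q$, condition (b) gives $V_E(M(Q))=\{0\}$. The claim follows from 2.4(a).

So $M(Q)$ is a non-zero free $F[N/Q]$-module. Choose $m\in M^Q$ such that $\mathrm{Tr}_Q^N(m)$ has non-zero image in $M(Q)$. Taking the coefficient of a suitable fixed element in a $Q$-permutation basis of $M$, we obtain a $Q$-invariant linear form $\ell$ on $M$ with $\ell(\mathrm{Tr}_Q^N(m))\neq0$. Consider the homomorphisms
$$F[G/Q]\to M,\quad gQ\mapsto gm,\qquad\text{and}\qquad M\to F[G/Q],\quad v\mapsto\sum_{gQ\in G/Q}\ell(g^{-1}v)\,gQ.$$

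Their composite sends the coset $Q$ to an element of augmentation $\sum_{gQ}\ell(g^{-1}m)$. The summands are constant on the $Q$-orbits on $G/Q$, so only the cosets in $N/Q$ contribute. The sum is therefore $\ell(\mathrm{Tr}_Q^N(m))\neq0$. Since $G$ is a $p$-group, an element of non-zero augmentation generates $F[G/Q]$. Hence the composite is an automorphism, and $F[G/Q]$ is a direct summand of $M$. ∎

**3.6 Theorem.** *Let $X$ be a non-empty $G$-set whose size is divisible by $p$. Suppose that, for every $p$-subgroup $Q\leq G$, either $X^Q=\varnothing$ or $p^2\nmid|X^Q|$. Let $s\geq1$ be such that $p^s\geq|G|_p$. Then $U_{p^s-1}([D_X])$ is the class of a $p$-permutation module. In particular, $D_X$ is algebraic.*

*Proof.* For the first assertion we may assume that $G$ is a $p$-group. Set $M=\mathrm{St}_s(X)$, and suppose that $X^Q\neq\varnothing$. By Lemma 2.6, the class $[M]$ lies in $a_Q(G)$. Applying the ring homomorphism (1), we get
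$$M(Q)\cong\mathrm{St}_s(X^Q).$$
Since $\nu_p(|X^Q|)=1$, Proposition 3.4 gives condition (b) of Lemma 3.5. Hence $M$ is a permutation module.

For the second assertion, let $h$ be a non-zero integer polynomial satisfied by the $p$-permutation module $\mathrm{St}_s(X)$. Then $[D_X]$ satisfies the non-zero polynomial $h\circ U_{p^s-1}$. ∎

## 4 Non-Algebraic Hearts

Throughout this section, $E=C_p\times C_p$. The case $j=1$ of the first proposition, and the use of almost split sequences to prove it, are due to Craven [8, §2].

**4.1 Proposition.** *Let $X$ be the regular $E$-set. Then $\Lambda^jD_X$ is non-algebraic for $1\leq j\leq p-1$.*

*Proof.* Write $D=D_X$ and $B=FE/F\sigma_X=\Omega^{-1}F$. For $1\leq i<p$, multiplication by $\sigma_X$ and contraction with the augmentation give exact sequences
$$0\to\mathrm{Sym}^{i-1}FE\to\mathrm{Sym}^iFE\to\mathrm{Sym}^iB\to0,$$
$$0\to\mathrm{Sym}^iD\to\mathrm{Sym}^iB\to\mathrm{Sym}^{i-1}B\to0.$$
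For these $i$, the module $\mathrm{Sym}^iFE$ is a direct summand of $(FE)^{\otimes i}$, and so is projective. Hence $\mathrm{Sym}^iB$ is projective for $2\leq i<p$. It follows that $\mathrm{Sym}^2D\simeq F$ and that $\mathrm{Sym}^iD$ is projective for $3\leq i<p$.

In degrees $1\leq j<p$ the Koszul complex of $D$ is split exact, so
$$\sum_{i=0}^j(-1)^i[\mathrm{Sym}^iD][\Lambda^{j-i}D]=0.$$
Modulo projective modules this is the recursion defining the $U_j$. Therefore $[\Lambda^jD]=U_j([D])$ modulo projective modules, for $j<p$.

Now let $Y=FE/\mathrm{Rad}^p(FE)\cong F[t_1,t_2]/(t_1,t_2)^p$. This module is indecomposable of dimension $p(p+1)/2$. Every non-zero linear combination of $t_1$ and $t_2$ has a cokernel of dimension $p$ on $Y$, and so does not act freely. Thus the rank variety of $Y$ is the whole plane. In particular, the modules $\Omega^iY$ are pairwise non-isomorphic.

The sequence
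$$0\to\Omega F\to D\oplus FE\to\Omega^{-1}F\to0$$
is a Heller translate of the almost split sequence ending in $F$. By Auslander and Carlson [3, Theorem 3.6], it splits after tensoring with an indecomposable module of dimension divisible by $p$. Hence $D\otimes Y\simeq\Omega Y\oplus\Omega^{-1}Y$, and so
$$\Lambda^jD\otimes Y\simeq\bigoplus_{i=0}^j\Omega^{j-2i}Y.$$
Consequently, $\Omega^{jm}Y$ is a direct summand of $(\Lambda^jD)^{\otimes m}\otimes Y$ for every $m\geq1$. If $\Lambda^jD$ were algebraic, these tensor products would have only finitely many indecomposable summands altogether. ∎

**4.2 Proposition.** *Let $X$ be an $E$-set with $X^E=\varnothing$. Let $K_1,\dots,K_r$ be the subgroups of order $p$ that have a fixed point on $X$. Suppose that $r\geq2$ and that $p^2$ divides each $|X^{K_i}|$. Then $D_X$ is non-algebraic.*

*Proof.* The number of orbits isomorphic to $E/K_i$ is $|X^{K_i}|/p$, a positive multiple of $p$. Choose one such orbit $O_i$ for each $i$, and let $X_0=O_1\cup\dots\cup O_r$. There is an $E$-map $\pi:X\to X_0$ that is the identity on $X_0$, maps each orbit isomorphic to $E/K_i$ onto $O_i$, and maps each regular orbit onto $O_1$.

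Every fibre of $\pi$ has size divisible by $p$, so $\pi(\sigma_X)=0$. Thus $\pi$ induces a retraction of the natural map $A_{X_0}\to D_X$. It therefore suffices to show that $A_{X_0}$ is non-algebraic.

For a non-empty $E$-set $Y$ without fixed points, $A_Y$ is an endo-permutation module [2]. Its class $\Omega_Y$ in the Dade group satisfies Bouc's relation [5, §3.2]
$$\Omega_{Y\sqcup Y'}+\Omega_{Y\times Y'}=\Omega_Y+\Omega_{Y'}.$$
Since $E$ acts freely on $O_i\times O_j$ for $i\neq j$, this gives
$$\Omega_{X_0}=\Omega_{O_1}+\dots+\Omega_{O_r}-(r-1)\Omega_E.$$
Each $\Omega_{O_i}$ has order $2$, whereas the class $\Omega_E$ of $\Omega F$ has infinite order. So $\Omega_{X_0}$ has infinite order. Hence distinct tensor powers of $A_{X_0}$ have non-isomorphic indecomposable summands with vertex $E$. ∎

## 5 Simple Modules of Symmetric and Alternating Groups

We use the standard notation of [12]. Thus $S^\lambda$ is the Specht module labelled by the partition $\lambda$, and $D^\lambda$ is its simple head when $\lambda$ is $p$-regular. In this section we prove the following theorem.

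**5.1 Theorem.** *Let $\lambda$ be a $p$-regular partition of $n$ with $\lambda_1>n-p$, and let $w$ be its $p$-weight. Then $D^\lambda$ is algebraic if and only if $w<p$ or $S^\lambda$ is simple. The same criterion holds for the restriction of $D^\lambda$ to $\mathfrak A_n$.*

*In particular, for $n\geq2$, the natural module $D^{(n-1,1)}$ is algebraic if and only if $p\nmid n$ or $n<p^2$.*

We first treat exterior powers of the natural module, and then reduce the general case to these.

**5.2 Proposition.** *Let $n=pw$ with $w\geq1$, and let $1\leq j\leq p-1$. Then $\Lambda^jD^{(n-1,1)}$ is algebraic if and only if $w<p$.*

*Proof.* We have $D^{(n-1,1)}=D_X$ for $X=\{1,\dots,n\}$. If $w<p$ then no non-empty subset of $X$ has size divisible by $p^2$. By Theorem 3.6, $D_X$ is algebraic, and so is the direct summand $\Lambda^jD_X$ of $D_X^{\otimes j}$.

Suppose that $w\geq p$. Let $Q$ be generated by a product of $w-p$ disjoint $p$-cycles, so that $|X^Q|=p^2$. By Lemma 2.6 and 2.3,
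$$(\Lambda^jD_X)(Q)\cong\Lambda^jD_{X^Q}.$$
The normalizer of $Q$ contains a subgroup $C_p\times C_p$ acting regularly on $X^Q$. So the right-hand side is non-algebraic, by Proposition 4.1. By 2.3, $\Lambda^jD_X$ is non-algebraic too. ∎

The reduction uses Kleshchev's branching rules in the way they are used for simple Specht modules in [11] and [9, §4].

**5.3 Lemma.** *Let $\lambda$ be as in Theorem 5.1, and suppose that its $p$-core is non-empty. Then there is a $p$-regular partition $\mu$ of some $m<n$, of $p$-weight $w$ and with $\mu_1>m-p$, such that*

*(a) $D^\lambda$ is algebraic if and only if $D^\mu$ is, and*

*(b) $S^\lambda$ is simple if and only if $S^\mu$ is.*

*Proof.* For each residue $i$, the number of removable $i$-nodes minus the number of addable $i$-nodes of a partition depends only on its $p$-core. A non-empty $p$-core has a removable node and no addable node of the same residue. So, for some $i$, the partition $\lambda$ has more removable than addable $i$-nodes.

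We claim that $\lambda$ has no addable $i$-node. The rows below the first contain at most $p-1$ nodes. Hence the content of a removable node in these rows differs from the content of any other removable or addable node below the first row by a non-zero integer of absolute value less than $p$. Such nodes therefore have different residues.

Suppose that $\lambda$ has an addable $i$-node. Then it has two removable $i$-nodes, and by the previous paragraph one lies in the first row and one lies below it. The lower one excludes addable $i$-nodes below the first row. The other excludes an addable $i$-node in the first row. This contradiction proves the claim.

Let $\mu$ be obtained from $\lambda$ by removing all its removable $i$-nodes, say $r$ in number. Then $\mu$ has no removable $i$-node and exactly $r$ addable $i$-nodes. On the abacus, passing from $\lambda$ to $\mu$ interchanges two adjacent runners, so the $p$-weight is unchanged. The number of nodes below the first row does not increase.

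All removable $i$-nodes of $\lambda$ are normal, and all addable $i$-nodes of $\mu$ are conormal. By [14, Theorems 11.2.10 and 11.2.11], the partition $\mu$ is $p$-regular and
$$e_i^{(r)}D^\lambda\cong D^\mu,\qquad f_i^{(r)}D^\mu\cong D^\lambda.$$
Here the divided power functors $e_i^{(r)}$ and $f_i^{(r)}$ are direct summands of restriction and induction. Now (a) follows from 2.2.

In the Grothendieck group, the classical branching rule shows that $e_i^{(r)}$ sends the class of $S^\lambda$ to that of $S^\mu$, and that $f_i^{(r)}$ sends it back. So $S^\lambda$ and $D^\lambda$ have the same class if and only if $S^\mu$ and $D^\mu$ do. This proves (b). ∎

*Proof of Theorem 5.1.* If $w=0$ then $D^\lambda$ is projective, so assume that $w\geq1$. By Lemma 5.3 we may assume that $\lambda$ has empty $p$-core. Then $n=pw$, and each residue occurs exactly $w$ times in $\lambda$.

Put $j=n-\lambda_1\leq p-1$. The nodes below the first row have residues $-1,\dots,-j$. None has residue $0$, so $(2,2)$ is not a node of $\lambda$. Hence $\lambda=(n-j,1^j)$, and $j\leq n-2$ because $\lambda$ is $p$-regular.

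By Peel [16], $D^\lambda\cong\Lambda^jD^{(n-1,1)}$, and $S^\lambda$ is simple if and only if $j=0$. If $j=0$ then $D^\lambda$ is trivial and hence algebraic. If $j\geq1$ then Proposition 5.2 gives the result.

The assertion for $\mathfrak A_n$ follows from 2.2, since $p$ is odd. Finally, $S^{(n-1,1)}$ is simple if and only if $p\nmid n$, and otherwise $(n-1,1)$ has $p$-weight $n/p$. ∎

## 6 Some Consequences

We begin with the symmetric and alternating groups whose Sylow $p$-subgroups are non-abelian.

**6.1 Corollary.** *If $n\geq p^2$ then both $\mathfrak S_n$ and $\mathfrak A_n$ have a non-algebraic simple module.*

*Proof.* Write $n=pw+r$ with $0\leq r<p$. Put $m=\lceil r/2\rceil+1<p$ and $\lambda=(n-m,m)$. The hook lengths in the second row of $\lambda$ are less than $p$. Those in the first row are the integers from $1$ to $pw+\lfloor r/2\rfloor$, with the exception of $n-2m+1\in\{pw-1,pw-2\}$.

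Thus $\lambda$ has $p$-weight $w\geq p$. Moreover, the hook length $pw$ lies in the same column as a hook length prime to $p$, so $S^\lambda$ is reducible by [13]. By Theorem 5.1, both $D^\lambda$ and its restriction to $\mathfrak A_n$ are non-algebraic. The restriction is semisimple, so one of its simple summands is non-algebraic. ∎

The results of Sections 3 and 4 also apply to groups of Lie type in non-defining characteristic. The next theorem is the only place where we use the classification of finite simple groups.

**6.2 Theorem.** *Let $p\geq5$, and let $G$ be a non-abelian simple group with abelian Sylow $p$-subgroups. Suppose that $G$ acts doubly transitively on a set $X$ whose size is divisible by $p$. Then $D_X$ is algebraic if and only if the Sylow $p$-subgroups of $G$ are cyclic or $p^2\nmid|X|$.*

*Proof.* By 2.2 we may assume that the Sylow $p$-subgroups are not cyclic. We use the list of doubly transitive simple groups in [7, §7.4].

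The Suzuki and Ree groups in the list have cyclic Sylow $p$-subgroups. So do the groups in the exceptional actions of degrees $11$, $12$, $15$, $22$, $23$, $24$, $176$ and $276$, for every prime $p\geq5$ dividing the degree. If $G=\mathfrak A_n$ in its natural action then $n<p^2$, and Theorem 5.1 applies. There remain $\mathrm{PSL}_d(q)$, $\mathrm{Sp}_{2m}(2)$ and $\mathrm{PSU}_3(q)$.

In each of these cases we shall verify the following.

(i) There is an integer $b\geq1$ such that $\nu_p(|X^Q|)=b$ for every $p$-subgroup $Q$ with $X^Q\neq\varnothing$.

(ii) There are a $p$-subgroup $Q$ and a subgroup $E\cong C_p\times C_p$ of $C_G(Q)$ such that $E$ has no fixed point on $X^Q$, but at least two of its subgroups of order $p$ have one.

These two statements prove the theorem. Indeed, $b=\nu_p(|X|)$. If $b=1$ then $D_X$ is algebraic, by Theorem 3.6. If $b\geq2$ then $D_X(Q)\cong D_{X^Q}$ is non-algebraic, by Proposition 4.2, and hence so is $D_X$.

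*Linear groups.* Up to an automorphism, $X$ is the set of one-dimensional subspaces of $V=\mathbb F_q^d$. If $p\mid q-1$ then $p\mid d$, and since $p\geq5$ the monomial matrices give a non-abelian $p$-subgroup of $G$. So the order $e$ of $q$ modulo $p$ is at least $2$, and $d=ew$ for some $w$. We identify the $p$-subgroups of $G$ with those of $\mathrm{SL}_d(q)$.

Set $b=\nu_p(q^e-1)$. By [18], the Sylow $p$-subgroups of $G$ are isomorphic to those of $C_{p^b}\wr\mathfrak S_w$. Hence $2\leq w<p$.

For a $p$-subgroup $Q$, the set $X^Q$ consists of the one-dimensional subspaces of $V^Q$. If it is non-empty then, as its size is divisible by $p$, we have $\dim V^Q=ew'$ with $1\leq w'\leq w$. Now (i) follows from $\nu_p(q^{ew'}-1)=b+\nu_p(w')=b$.

For (ii), write $V=V_1\oplus\dots\oplus V_w$ with summands of equal dimension. Choose elements $g_i$ of order $p$ that fix no non-zero vector of $V_i$ and act trivially on the other summands. Take $Q=\langle g_3,\dots,g_w\rangle$ and $E=\langle g_1,g_2\rangle$.

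*Symplectic groups.* Here $X$ is the set of quadratic forms of a given type that polarize to the symplectic form on $V=\mathbb F_2^{2m}$. Let $e$ be the order of $4$ modulo $p$, and set $b=\nu_p(4^e-1)$. Since $p$ divides $2^{m-1}(2^m\pm1)$, we have $m=ew$. As before, [18] gives $2\leq w<p$.

A $p$-subgroup $Q$ yields a decomposition $V=V^Q\perp[V,Q]$, and it fixes exactly one quadratic form on $[V,Q]$ with the given polarization. Write $\dim V^Q=2m'$. If $m'=0$ then $|X^Q|\leq1$, so $X^Q=\varnothing$ because $p$ divides $|X^Q|$. If $m'\geq1$ then $|X^Q|=2^{m'-1}(2^{m'}\pm1)$. This number is divisible by $p$, so $m'=ew'$ with $1\leq w'\leq w$, and $\nu_p(|X^Q|)=\nu_p(4^{m'}-1)=b$.

This proves (i). The construction used for the linear groups, applied to an orthogonal decomposition of $V$, proves (ii).

*Unitary groups.* Here $X$ is the set of $q^3+1$ isotropic points. As the Sylow $p$-subgroups are not cyclic, $p$ divides $q+1$. Set $b=\nu_p(q+1)=\nu_p(q^3+1)$.

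A Sylow $p$-subgroup is diagonal with respect to an orthonormal basis. The common eigenspaces of a non-trivial subgroup of it are either the three coordinate lines, or a coordinate line and a coordinate plane. Accordingly, the subgroup fixes $0$ or $q+1$ isotropic points. This proves (i).

For (ii), take $Q=1$, and let $E$ consist of the diagonal elements of order dividing $p$. Then $X^E=\varnothing$, and exactly three subgroups of $E$ of order $p$ have fixed points. ∎

**6.3 Remark.** We have not treated characteristic $2$, where Carlson's theorem in 2.4(d) is not available in general and the polynomial $U_{p^s-1}$ is odd. Nor have we classified the algebraic simple modules $D^\lambda$ with $\lambda_1\leq n-p$.

## References

[1] J. L. Alperin, On modules for the linear fractional groups, in: *Finite Groups (Sapporo and Kyoto, 1974)*, Japan Society for the Promotion of Science, 1976.

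[2] J. L. Alperin, A construction of endo-permutation modules, *J. Group Theory* 4 (2001).

[3] M. Auslander and J. F. Carlson, Almost-split sequences and group rings, *J. Algebra* 103 (1986).

[4] D. J. Benson, *Representations and Cohomology I, II*, Cambridge University Press, 1991.

[5] S. Bouc, Tensor induction of relative syzygies, *J. Reine Angew. Math.* 523 (2000).

[6] M. Broué, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, *Proc. Amer. Math. Soc.* 93 (1985).

[7] P. J. Cameron, *Permutation Groups*, Cambridge University Press, 1999.

[8] D. A. Craven, On tensor products of simple modules for simple groups, *Algebr. Represent. Theory* 16 (2013); arXiv:1102.3447.

[9] S. Danz and K. J. Lim, Signed Young modules and simple Specht modules, *Adv. Math.* 307 (2017).

[10] W. Feit, *The Representation Theory of Finite Groups*, North-Holland, 1982.

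[11] D. J. Hemmer, Irreducible Specht modules are signed Young modules, *J. Algebra* 305 (2006).

[12] G. D. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[13] G. D. James and G. E. Murphy, The determinant of the Gram matrix for a Specht module, *J. Algebra* 59 (1979).

[14] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

[15] K. J. Lim and J. Wang, Small modules with interesting rank varieties, arXiv:2205.01978.

[16] M. H. Peel, Hook representations of the symmetric groups, *Glasgow Math. J.* 12 (1971).

[17] D. Tubbenhauer and P. Wedrich, Quivers for $\mathrm{SL}_2$ tilting modules, *Represent. Theory* 25 (2021).

[18] A. J. Weir, Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$, *Proc. Amer. Math. Soc.* 6 (1955).
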